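\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ithm}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\im}{\sqrt{-1}}

\title{An elementary proof of the reduction theorem \\
for strongly equivariant bundle gerbes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Gomi determined when a strongly equivariant bundle gerbe with connection and curving comes from the quotient space, and in how many ways. We prove these results without using cohomology or descent theory for gerbes. A stable isomorphism is a circle bundle with connection, and its moment is exactly the datum that the reduction requires. The group may be non-compact and the manifolds infinite dimensional.
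\end{abstract}

\tableofcontents

\section{Introduction}

Let $q : M \to M/G$ be a principal bundle with structure group $G$. An equivariant circle bundle with connection over $M$ comes from $M/G$ precisely when its \textit{moment} \cite{B-V} is zero. Murray's \textit{bundle gerbes} \cite{Mu} are the analogues of circle bundles one degree higher, and the same question can be asked of them. Gomi answered it for sheaf-theoretic gerbes in \cite{Go1}, and in \cite{Go2} for the \textit{strongly equivariant} bundle gerbes of Mathai and Stevenson \cite{Ma-S}. Our aim is a short, direct proof of the main results of \cite{Go2}.

\medskip

We state the results first, leaving the basic definitions to Section \ref{sec:gerbes}. Throughout, a Lie group $G$ acts on $M$ from the left, freely and locally trivially, so that $q : M \to B = M/G$ is a smooth principal bundle. We abbreviate ``bundle gerbe with connection and curving'' to \textit{gerbe}. An \textit{equivariant gerbe} is always strongly equivariant, and stable isomorphisms between equivariant gerbes are always equivariant.

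An equivariant gerbe $\G = (Y, P, f)$ has a surjective submersion $\pi : Y \to M$, a circle bundle with connection $P \to Y^{[2]}$, and a curving $f$. Write $\g^\dagger = \Hom(\g, \im\R)$, and denote evaluation at $X \in \g$ by a subscript. Let $\tilde\lambda : Y^{[2]} \to \g^\dagger$ be the moment of $P$. A map $\lambda : Y \to \g^\dagger$ with $\delta\lambda = \tilde\lambda$ determines $E \in A^1(M, \g^*)$ and $\zeta \in C^\infty(G, A^0(M, \g^*))$ by
\begin{equation} \label{eq:Ezeta}
2\pi\im \, \pi^*E_X = d\lambda_X + \iota_{X^*} f, \qquad
2\pi\im \, \pi^*\zeta(g) = g^*\lambda - \Ad_g\lambda .
\end{equation}
Let $\mathcal{Z}$ be the space of pairs $(E, \zeta)$ satisfying
\begin{equation} \label{eq:Z}
g^*E - \Ad_g E = d\zeta(g), \qquad \zeta(gh) = \Ad_g\zeta(h) + h^*\zeta(g),
\end{equation}
and $\mathcal{B}$ the subspace of pairs $(d\mu, \ g \mapsto g^*\mu - \Ad_g\mu)$ with $\mu \in A^0(M, \g^*)$. Gomi's obstruction is $\beta_G(\G) = [E, \zeta] \in \mathcal{Z}/\mathcal{B}$.

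\begin{ithm}[{\cite[Theorem 2]{Go2}}] \label{ithm:obstruction}
An equivariant gerbe $\G$ over $M$ is stably isomorphic to $q^*\HH$ for some gerbe $\HH$ over $B$ if and only if $\beta_G(\G) = 0$.
\end{ithm}

We call $\lambda : Y \to \g^\dagger$ a \textit{moment of $\G$} if, for all $g \in G$ and $X \in \g$,
\begin{equation} \label{eq:gerbe_moment}
\delta\lambda = \tilde\lambda, \qquad
g^*\lambda = \Ad_g\lambda, \qquad
d\lambda_X + \iota_{X^*}f = 0 .
\end{equation}
Given a moment $\lambda$ and a connection $\Xi$ on $q : M \to B$, we put $\kappa = \langle \pi^*\Xi | \lambda \rangle$, where the bracket is the pairing of $\g$ with $\g^\dagger$.

\begin{ithm}[{\cite[Theorem 3]{Go2}}] \label{ithm:reduction}
The quotient of $(Y, P - \delta\kappa, f - d\kappa)$ by $G$ is a gerbe $\bar\G_{\lambda, \Xi}$ over $B$, and $q^*\bar\G_{\lambda, \Xi}$ is stably isomorphic to $\G$.
\end{ithm}

The gerbe $\bar\G_{\lambda, \Xi}$ is the \textit{reduction} of $\G$. In \cite{Go2} it is constructed under the additional hypothesis that $Y \to Y/G$ is a smooth principal bundle. We will see that this always holds.

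\begin{ithm}[{\cite[Theorem 4, Proposition 7.5]{Go2}}] \label{ithm:difference}
Two reductions $\bar\G_{\lambda, \Xi}$ and $\bar\G_{\lambda', \Xi'}$ are stably isomorphic if and only if $\lambda' - \lambda$ is the pull-back of the moment of a flat equivariant circle bundle over $M$. In particular, the stable isomorphism class of $\bar\G_{\lambda, \Xi}$ does not depend on $\Xi$.
\end{ithm}

Let $\V$ be the space of maps $\mu : M \to \g^\dagger$ with $d\mu = 0$ and $g^*\mu = \Ad_g\mu$, and let $\Lambda \subset \V$ be the subgroup of moments of flat equivariant circle bundles.

\begin{ithm}[{\cite[Theorem 6.7 (b)]{Go2}}] \label{ithm:classification}
Every gerbe over $B$ whose pull-back is stably isomorphic to $\G$ is stably isomorphic to a reduction of $\G$. If $\beta_G(\G) = 0$, the stable isomorphism classes of these gerbes are in bijection with $\V/\Lambda$. If moreover $[\g, \g] = \g$, there is exactly one class.
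\end{ithm}

In \cite{Go2} the group $\V/\Lambda$ is written as the cokernel of a Bockstein homomorphism. The description above is the one given there in Lemma 2.7 and after Theorem 6.7.

\medskip

The original proof passes to weakly equivariant bundle gerbes, constructs a class in equivariant Deligne cohomology from local data, and shows that this class is a complete invariant. It then identifies $\mathcal{Z}/\mathcal{B}$ with a simplicial cohomology group and $\beta_G$ with a Bockstein image. It also needs a comparison theorem, proved by spectral sequences in \cite{Go1}, and the classification of gerbes in \cite{Mu-S}.

We replace these steps by one observation. Let $\HH$ be a gerbe defined on a submersion $W \to B$. A stable isomorphism $q^*\HH \to \G$ is an equivariant circle bundle with connection over $W \times_B Y$, and its moment $\rho$ satisfies
$$
\rho(w_2, y_2) = \rho(w_1, y_1) + \tilde\lambda(y_1, y_2).
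$$
So $\rho$ is a function of $y$ alone. This function is a moment of $\G$, and reducing with it gives back $\HH$. The only objects that we ever glue or push down to a quotient are manifolds, differential forms and circle bundles.

\medskip

The ingredients have the following sources. The quotient of a bundle gerbe without connection is from \cite{Ma-S}, and the correction by $\kappa$ is Gomi's. The computations closest to our observation concern trivializations: they are Meinrenken's equivariant error 2-form \cite[Section 2]{Me} and Gomi's reduction of pseudo $\T$-bundles \cite[Section 7.2]{Go2}. In \cite{Go2} the latter comes after the main theorems and plays no part in their proofs. The identity stable isomorphism is standard; see \cite{Wa}. For compact $G$, a curving together with a moment is a special case of an equivariant curving in the sense of \cite{Me}. Taking such a curving as part of the data, Park and Redden \cite[Section 4]{P-R} push gerbes and their morphisms down to the quotient, as we do in Section \ref{sec:reduction}. General descent theorems for gerbes, which we do not need, are in \cite{G-S-W,M-R-S-V,N-S}. What we add is that the moment of the stable isomorphism itself yields both the obstruction and the classification.

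\medskip

Sections \ref{sec:bundles} and \ref{sec:gerbes} give the definitions and prove the standard facts that we use. Section \ref{sec:obstruction} shows that the vanishing of $\beta_G$ is necessary, and Section \ref{sec:reduction} completes the proofs of the four theorems. Section \ref{sec:example} treats the Hopf fibration.

\section{Review of circle bundles} \label{sec:bundles}

As in \cite{Go2}, manifolds are modeled on Hausdorff locally convex spaces, are paracompact, and have smooth partitions of unity. All maps are smooth, and a $\g^\dagger$-valued form $\omega$ is smooth when $\omega_X$ is jointly smooth in $X$ and its other arguments. We put $(\Ad_g\omega)_X = \omega_{\Ad_{g^{-1}}X}$, and write $X^*$ for the vector field generated by $X \in \g$.

A \textit{cover} is a surjective submersion $\pi : Y \to M$ admitting local sections. Covers pull back to covers, and $\pi^*$ is injective on forms. We write $Y^{[p]}$ for the $p$-fold fiber product over $M$. Numerical subscripts indicate the factors from which an object is pulled back. Thus $\delta\omega = \omega_2 - \omega_1$ for a form $\omega$ on $Y$. Other evident pull-backs are often omitted from the notation.

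\subsection{Moments}

From now on, a \textit{bundle} is a principal $\T$-bundle \textit{with connection}, where $\T$ is the unit circle. Isomorphisms of bundles preserve connections, and the connection of an \textit{equivariant bundle} is invariant. The curvature of $L$ is denoted by $F(L)$.

Let $L \to N$ be an equivariant bundle with connection form $\theta$. Its \textit{moment} $m(L) : N \to \g^\dagger$ is defined by $m(L)_X = \theta(X^*)$. The invariance of $\theta$ and Cartan's formula give
\begin{equation} \label{eq:bundle_moment}
g^*m(L) = \Ad_g m(L), \qquad d\,m(L)_X + \iota_{X^*}F(L) = 0 .
\end{equation}
Moments add under tensor products, commute with equivariant pull-backs, and are preserved by equivariant isomorphisms.

For an invariant form $\kappa \in \im A^1(N)$, let $L + \kappa$ denote $L$ with the connection $\theta + \kappa$. Then
\begin{equation} \label{eq:shift}
F(L + \kappa) = F(L) + d\kappa, \qquad m(L + \kappa)_X = m(L)_X + \kappa(X^*).
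\end{equation}

\subsection{Descent and quotients}

\begin{lem} \label{lem:descent}
Let $\pi : Y \to M$ be an equivariant cover.

(a) A form $\omega$ on $Y$ with $\delta\omega = 0$ is the pull-back of a unique form on $M$.

(b) Let $R \to Y$ be an equivariant bundle, and $u_{12} : R_2 \to R_1$ an equivariant isomorphism over $Y^{[2]}$ with $u_{12}u_{23} = u_{13}$. Then $R$ is equivariantly isomorphic to $\pi^*L$ for an equivariant bundle $L \to M$.
\end{lem}

\begin{proof}
Take local sections $\psi_i$ of $\pi$ whose domains cover $M$. Pulling $\delta\omega = 0$ back along $y \mapsto (\psi_i\pi y, y)$ gives $\omega = \pi^*\psi_i^*\omega$. The forms $\psi_i^*\omega$ agree on overlaps because $\pi^*$ is injective. This proves (a).

For (b), glue the bundles $\psi_i^*R$ by the isomorphisms $u(\psi_i, \psi_j)$ to obtain $L$. The maps $u(\psi_i\pi y, y)$ combine into an isomorphism $R \to \pi^*L$. The resulting cover $R \to L$ identifies two points exactly when $u$ does, so the action of $G$ passes to a smooth action on $L$. The connection of $L$ is invariant because its pull-back is.
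\end{proof}

\begin{lem} \label{lem:quotient}
Let $N \to M$ be an equivariant cover.

(a) $N \to N/G$ is a smooth principal bundle, $N/G \to B$ is a cover, and the natural map $N \to q^*(N/G)$ is an equivariant diffeomorphism. Quotients take fiber products over $M$ to fiber products over $B$.

(b) A form $\omega$ on $N$ comes from $N/G$ if and only if it is invariant and $\iota_{X^*}\omega = 0$ for all $X \in \g$.

(c) Quotient and pull-back are inverse equivalences, compatible with tensor products, between equivariant bundles over $N$ with zero moment and bundles over $N/G$.
\end{lem}

\begin{proof}
Trivialize $q^{-1}(U) \cong G \times U$ over an open set $U \subset B$. Let $\gamma$ be the $G$-component of $N|_{q^{-1}(U)} \to G \times U$, and let $N_U$ be the pull-back of $N$ to $\{e\} \times U$, which is a cover of $U$. The map
$$
G \times N_U \longrightarrow N|_{q^{-1}(U)}, \qquad (g, n) \mapsto gn,
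$$
is an equivariant diffeomorphism, with inverse $n \mapsto (\gamma(n), \gamma(n)^{-1}n)$. It identifies $(N/G)|_U$ with $N_U$. The transition to a second trivialization is the smooth map $n \mapsto \gamma'(n)^{-1}n$. This gives (a).

Part (b) is clear on $G \times N_U$, where the vectors $X^*$ fill out the directions tangent to $G$. For (c), the same description applies to the total space of an equivariant bundle $L$, so that $L/G$ is locally the $\T$-bundle $L|_{N_U}$. Tensor products and equivariant isomorphisms pass to the quotient by restriction to $N_U$. By (b), the connection form comes from $L/G$ exactly when $m(L) = 0$.
\end{proof}

\begin{rem}
The space $N/G$ meets our conventions on manifolds. It is Hausdorff because $B$ and the $N_U$ are. Given an open covering of $N/G$, take a partition of unity on $N$ subordinate to its preimage. Restrict it to each $N_U$, and multiply by a partition of unity on $B$ subordinate to the sets $U$. The result is a partition of unity subordinate to the given covering.
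\end{rem}

\section{Equivariant bundle gerbes} \label{sec:gerbes}

\begin{dfn}[\cite{Mu,Mu-S,Ma-S}]
(a) A \textit{gerbe} $\G = (Y, P, f)$ over $M$ consists of a cover $Y \to M$, a bundle $P \to Y^{[2]}$, a form $f \in \im A^2(Y)$ with $F(P) = \delta f$, and an associative product given by an isomorphism $P_{12} \otimes P_{23} \to P_{13}$ over $Y^{[3]}$.

(b) A \textit{stable isomorphism} $R : \G \to \G'$ consists of a bundle $R$ over $Z = Y \times_M Y'$ with $F(R) = f' - f$, and an isomorphism
\begin{equation} \label{eq:v}
v : P_{12} \otimes R_2 \longrightarrow R_1 \otimes P'_{12}
\end{equation}
over $Z^{[2]}$ which respects products. This means that $v(a \otimes r_2) = r_1 \otimes a'$ and $v(b \otimes r_3) = r_2 \otimes b'$ imply $v(ab \otimes r_3) = r_1 \otimes a'b'$.

(c) A gerbe or a stable isomorphism is \textit{equivariant} if all its covers, bundles and isomorphisms are equivariant and all its forms are invariant.
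\end{dfn}

These are the definitions of \cite{Go2} in product notation. There the product is encoded by the section $s = b \otimes (ab)^{\otimes -1} \otimes a$ of $\delta P$. Associativity then reads $\delta s = 1$, and the condition on $v$ reads $\delta v = s^{\otimes -1} \otimes s'$.

The dual of $R$ gives a stable isomorphism in the opposite direction. Stable isomorphism of gerbes is also transitive \cite{Mu-S}, which we use only in order to speak of classes of gerbes over $B$. If $\HH = (W, Q, h)$ is a gerbe over $B$, then $q^*\HH$ is equivariant, with $G$ acting on the first factors of $M \times_B W$ and $M \times_B Q$.

For an equivariant gerbe $\G$ and an invariant form $\kappa \in \im A^1(Y)$, we put
$$
\G^\kappa = (Y, P - \delta\kappa, f - d\kappa).
$$
This is an equivariant gerbe with the same product, by (\ref{eq:shift}) and the identity $(\delta\kappa)_{12} + (\delta\kappa)_{23} = (\delta\kappa)_{13}$.

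\begin{lem} \label{lem:stable}
Let $\G$ and $\G'$ be equivariant gerbes, and let $\kappa \in \im A^1(Y)$ and $\kappa' \in \im A^1(Y')$ be invariant.

(a) The bundle $P$ is a stable isomorphism $\G \to \G$.

(b) The map $R \mapsto R + \kappa - \kappa'$, with $v$ unchanged, is a bijection from stable isomorphisms $\G \to \G'$ to stable isomorphisms $\G^\kappa \to (\G')^{\kappa'}$.
\end{lem}

\begin{proof}
(a) The curvature condition is $F(P) = \delta f$. Define $v$ as the product followed by the inverse of the product, so that $v(a \otimes r_2) = r_1 \otimes a'$ means $ar_2 = r_1a'$. If also $br_3 = r_2b'$, then $abr_3 = ar_2b' = r_1a'b'$.

(b) The connections on the two sides of (\ref{eq:v}) both change by $\kappa_1 - \kappa'_2$. The curvature of $R$ becomes $(f' - d\kappa') - (f - d\kappa)$. The inverse map is obtained from $-\kappa$ and $-\kappa'$.
\end{proof}

\section{Obstruction} \label{sec:obstruction}

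In this section and the next, $\G = (Y, P, f)$ is an equivariant gerbe over $M$, and $\tilde\lambda = m(P)$.

\subsection{The obstruction class}

\begin{lem}[cf.\ \cite{Go2,Ma-S}] \label{lem:beta}
The class $\beta_G(\G)$ is well defined, and it vanishes if and only if $\G$ has a moment. In that case the moments of $\G$ form an affine space under $\V$.
\end{lem}

\begin{proof}
The product is an equivariant isomorphism, so $\tilde\lambda_{12} + \tilde\lambda_{23} = \tilde\lambda_{13}$. Take local sections $\psi_i$ of $\pi$ and a subordinate partition of unity $\chi_i$ on $M$. Then $\lambda(y) = \sum_i \chi_i(\pi y)\tilde\lambda(\psi_i\pi y, y)$ solves $\delta\lambda = \tilde\lambda$. By Lemma \ref{lem:descent} (a), the solutions are exactly the maps $\lambda + \pi^*\mu$ with $\mu : M \to \g^\dagger$.

By (\ref{eq:bundle_moment}) for $P$, the operator $\delta$ kills the right hand sides of (\ref{eq:Ezeta}), so $E$ and $\zeta$ exist. The relations (\ref{eq:Z}) follow by substitution, using $g^*\iota_{X^*}f = \iota_{(\Ad_{g^{-1}}X)^*}f$ and $(gh)^* = h^*g^*$. As $\mu$ varies, $(E, \zeta)$ runs through one full coset of $\mathcal{B}$. This coset contains $0$ exactly when some solution satisfies (\ref{eq:gerbe_moment}). Finally, adding $\pi^*\mu$ leaves $(E, \zeta)$ unchanged exactly when $\mu \in \V$.
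\end{proof}

\subsection{The moment of a stable isomorphism}

\begin{prop} \label{prop:key}
Let $\HH = (W, Q, h)$ be a gerbe over $B$, and $R : q^*\HH \to \G$ a stable isomorphism. Then $m(R)$ is the pull-back of a moment of $\G$.
\end{prop}

\begin{proof}
The base of $R$ is $q^*W \times_M Y = W \times_B Y$, with the action $g(w, y) = (w, gy)$. Since $G$ acts trivially on $W$ and $Q$, the pull-back of $Q$ has zero moment and $\iota_{X^*}h = 0$. Put $\rho = m(R)$. Equating the moments of the two sides of (\ref{eq:v}), we get
$$
\rho(w_2, y_2) = \rho(w_1, y_1) + \tilde\lambda(y_1, y_2)
\qquad \text{whenever } \pi y_1 = \pi y_2 .
$$
The right hand side does not involve $w_2$. Hence $\rho(w, y) = \lambda(y)$ for a map $\lambda : Y \to \g^\dagger$, and $\delta\lambda = \tilde\lambda$.

The projection $W \times_B Y \to Y$ is an equivariant cover. So $\lambda$ is smooth, and the other two conditions in (\ref{eq:gerbe_moment}) may be checked on $W \times_B Y$. There they are the identities (\ref{eq:bundle_moment}) for $R$, because $\iota_{X^*}F(R) = \iota_{X^*}(f - h) = \iota_{X^*}f$.
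\end{proof}

\section{Reduction} \label{sec:reduction}

\subsection{Reduction of gerbes}

A connection on $q : M \to B$ is a form $\Xi \in A^1(M, \g)$ with $\Xi(X^*) = X$ and $g^*\Xi = \Ad_g\Xi$. One is obtained by patching the forms $dg\,g^{-1}$ on the sets $G \times U$ with a partition of unity on $B$. If $\lambda$ is a moment of $\G$, then $\kappa = \langle \pi^*\Xi | \lambda \rangle$ is invariant and
\begin{equation} \label{eq:kappa}
\kappa(X^*) = \lambda_X .
\end{equation}

\begin{proof}[Proof of Theorem \ref{ithm:reduction}]
By (\ref{eq:shift}), (\ref{eq:kappa}) and Cartan's formula for $\kappa$, we have
$$
m(P - \delta\kappa) = \tilde\lambda - \delta\lambda = 0, \qquad
\iota_{X^*}(f - d\kappa) = \iota_{X^*}f + d\lambda_X = 0 .
$$
By Lemma \ref{lem:quotient} for the covers $Y^{[p]} \to M$, the bundle, the product and the curving of $\G^\kappa$ pass to the quotient. Associativity and the curvature condition hold there because they hold after pull-back. Thus $\bar\G_{\lambda, \Xi}$ is a gerbe, and the same lemma identifies
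\begin{equation} \label{eq:pullback}
q^*\bar\G_{\lambda, \Xi} = \G^\kappa .
\end{equation}
By Lemma \ref{lem:stable} with $\kappa' = 0$, the bundle $P + \kappa_1$ is a stable isomorphism $\G^\kappa \to \G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ithm:obstruction}]
If $\G$ is stably isomorphic to a pull-back, it has a moment by Proposition \ref{prop:key}. The converse follows from Theorem \ref{ithm:reduction}. By Lemma \ref{lem:beta}, having a moment is equivalent to $\beta_G(\G) = 0$.
\end{proof}

\subsection{Reduction of stable isomorphisms}

\begin{lem} \label{lem:morphisms}
Gerbes $\HH$ and $\HH'$ over $B$ are stably isomorphic if and only if there is a stable isomorphism $R : q^*\HH \to q^*\HH'$ with $m(R) = 0$.
\end{lem}

\begin{proof}
The pull-back of a stable isomorphism over $B$ has zero moment. Conversely, let $m(R) = 0$. Lemma \ref{lem:quotient} (c), applied to $Z = q^*(W \times_B W')$ and to $Z^{[2]}$, shows that $R$ and $v$ pass to the quotient. The conditions on curvature and products again hold because they hold after pull-back.
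\end{proof}

\begin{proof}[Proof of Theorem \ref{ithm:difference}]
Write $\lambda' - \lambda = \pi^*\mu$, and let $\kappa$ and $\kappa'$ be the 1-forms used in the two reductions. By (\ref{eq:pullback}), Lemma \ref{lem:morphisms} and Lemma \ref{lem:stable} (b), the reductions are stably isomorphic if and only if some stable isomorphism $R : \G \to \G$ satisfies $m(R + \kappa_1 - \kappa'_2) = 0$. By (\ref{eq:kappa}), this condition is
\begin{equation} \label{eq:auto}
m(R)(y, y') = \lambda'(y') - \lambda(y) = \tilde\lambda(y, y') + \mu(\pi y).
\end{equation}

Suppose that $\mu = m(L)$ for a flat equivariant bundle $L \to M$. Tensor the stable isomorphism of Lemma \ref{lem:stable} (a) with the pull-back of $L$ and its identity map. The curvature is unchanged, so $R = P \otimes L$ is a stable isomorphism. It satisfies (\ref{eq:auto}).

Conversely, let $R$ satisfy (\ref{eq:auto}), and let $D$ be its pull-back along the diagonal $Y \to Y^{[2]}$. Then $F(D) = f - f = 0$ and $m(D) = \pi^*\mu$. On the diagonal, $v$ maps $P_{12} \otimes D_2$ to $D_1 \otimes P_{12}$. Cancelling $P_{12}$ gives an equivariant isomorphism $u_{12} : D_2 \to D_1$, and $u_{12}u_{23} = u_{13}$ because $v$ respects products. By Lemma \ref{lem:descent} (b), we have $D \cong \pi^*L$ for an equivariant bundle $L$. This bundle is flat and has moment $\mu$.
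\end{proof}

\begin{proof}[Proof of Theorem \ref{ithm:classification}]
Fix $\Xi$. Given a stable isomorphism $R : q^*\HH \to \G$, let $\lambda$ be the moment provided by Proposition \ref{prop:key}, and $\kappa$ the corresponding 1-form. By Lemma \ref{lem:stable} (b), $R - \kappa$ is a stable isomorphism from $q^*\HH$ to $\G^\kappa = q^*\bar\G_{\lambda, \Xi}$. Its moment is $\lambda - \lambda = 0$. So $\HH$ is stably isomorphic to $\bar\G_{\lambda, \Xi}$ by Lemma \ref{lem:morphisms}.

Together with Theorem \ref{ithm:reduction}, this shows that $\lambda \mapsto \bar\G_{\lambda, \Xi}$ maps the moments of $\G$ onto the set of classes in question. If $\beta_G(\G) = 0$, the moments form an affine space under $\V$, and by Theorem \ref{ithm:difference} the fibers of this map are the orbits of $\Lambda$. A choice of one moment therefore gives a bijection with $\V/\Lambda$.

Finally, let $\mu \in \V$. Differentiating $g^*\mu = \Ad_g\mu$ at $g = e$ and using $d\mu = 0$ gives $\mu_{[X, X']} = 0$ for all $X, X' \in \g$. Hence $\V = 0$ when $[\g, \g] = \g$.
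\end{proof}

\section{Example} \label{sec:example}

We recover the first example of \cite{Go2}. Let $q : S^3 \to S^2$ be the Hopf fibration, so that $G = \T$ and $\g = \im\R$. Let $\G$ be the trivial gerbe, with $Y = S^3$, $P$ trivial and $f = 0$. Its moments are the constant maps $\lambda_X = rX$ with $r \in \R$. For such a moment $\kappa = r\Xi$, so the reduction is the trivial bundle gerbe over $S^2$ with curving $-rF(\Xi)$.

A flat equivariant bundle over $S^3$ has a global parallel section $\sigma$, unique up to a constant. Hence $g\sigma(x) = \sigma(gx)\chi(g)$ for a character $\chi(g) = g^n$, and the moment of the bundle is $X \mapsto nX$. Every $n \in \Z$ occurs. Thus $\V/\Lambda = \R/\Z$, and the reductions for $r$ and $r'$ are stably isomorphic exactly when $r - r'$ is an integer.

\end{document}
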